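\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}

\begin{document}

\title{Minimal growth of the irreducible mass in repetitive energy extraction from a Kerr black hole by matter without tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Repetitive Penrose decays convert most of the rotational energy lost by a Kerr black hole (BH) into irreducible mass, $M_{\rm irr}$. We determine how much of this loss can be avoided. We consider any test matter with nonnegative pressures whose sum does not exceed the energy density. This includes arbitrary networks of collisions and decays, dilute gases, and radiation, with no symmetry assumed. We prove that, at every subextreme spin, the net energy and angular momentum captured obey $\delta M\geq\Omega_\pm\,\delta L$, where $\Omega_\pm$ are the two angular velocities of light at the radius of the co-rotating photon orbit. Both inequalities are optimal and stronger than the area theorem. They imply that any extraction costs $\delta M_{\rm irr}\geq 0.3135\,|\delta M|$, and they integrate to two nondecreasing masses that determine the Kerr states a repetitive process can reach. The optimal yield from an extreme BH is $1-5/(4\sqrt2)\approx 11.6\%$ of its mass, and no use of collisions or gas can raise it. We then identify the origin of the irreversibility. Any matter that obeys the dominant energy condition and has no radial tension increases the horizon area by at least $(\pi/2)|\delta L-a\,\delta M|$. In contrast, an arbitrarily small ratio of tension to density allows transformations arbitrarily close to the reversible ones.
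\end{abstract}


\maketitle

\section{Introduction}

Ruffini et al.~\cite{R25} (hereafter R25), building on Ref.~\cite{PaperI}, followed an initially extreme Kerr black hole (BH) through a sequence of Penrose decays \cite{PenroseFloyd}, updating its mass $M$ and angular momentum $L$ after each one. We keep their notation: $G=c=1$, $a=L/M$, and $\hat a=a/M$, while a particle has rest mass $\mu$, energy $E=-p_t$, and angular momentum $p_\phi$. Their particles fall from rest at infinity and split at an equatorial turning point. The sequences at $r=1.2M$ and $1.9M$ stop after yielding $1.16\%$ and $0.42\%$ of the initial mass, far below the $29.3\%$ of reversible transformations \cite{Christodoulou,CR}, and the irreducible mass $M_{\rm irr}$ grows by much more than that yield. Similar protocols have since been applied to charged particles and other backgrounds \cite{Hu,Alipour,Wu}.

These results leave open whether the irreversibility belongs to the protocol or to mechanical extraction itself. For equatorial decays at turning points, Zhang and Prakapenia \cite{ZP} showed that extraction needs $\hat a>1/\sqrt2$ and gave a spin-dependent lower limit to the increase of $M_{\rm irr}$. Collisions, however, can be far more efficient than decays, and they populate orbits that cannot be reached from infinity \cite{Piran,Schnittman}.

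The closest work to ours is by Chen, Wang, and Shao \cite{Chen}. They proved that neither a finite network of collisions nor stationary kinetic matter extracts energy when $\hat a\leq1/\sqrt2$, and they strengthened the area inequality in that range. They also showed that, at any spin, a gain requires a collision outside the co-rotating photon orbit. They keep the BH fixed, and the quantity on which their threshold rests ceases to be monotone for $\hat a>1/\sqrt2$, which is where extraction takes place.

Here we first recall the properties of the irreducible mass and specify the matter considered. Next, we adapt the monotone quantity of Ref.~\cite{Chen} to all spins and obtain the exact range of energy and angular momentum that a single process can deliver to the BH. We then integrate this result over a repetitive process; Table~\ref{tab:yield} lists the optimal yields. Finally, we show that radial tension is what separates reversible from irreversible extraction. The Supplementary Material (SM) completes the proofs.

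\section{The irreducible mass and the photon orbit}

We write the Kerr metric as
\begin{align}\label{eq:metric}
ds^2={}&-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2\nonumber\\
&+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2,
\end{align}
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2$. Let $\kappa=\sqrt{1-\hat a^2}$. The horizon has radius $r_+=M(1+\kappa)$, angular velocity $\Omega_H=a/(2Mr_+)$, and area $S=16\pi M_{\rm irr}^2$, where $M_{\rm irr}^2=Mr_+/2$. Capturing a small net energy $\delta M$ and axial angular momentum $\delta L$ gives \cite{Christodoulou,CR}
\begin{equation}\label{eq:first}
\delta M_{\rm irr}=\frac{M_{\rm irr}}{\kappa M}\,(\delta M-\Omega_H\,\delta L).
\end{equation}
The area theorem \cite{Hawking} thus requires $\delta M\geq\Omega_H\delta L$, with equality for reversible transformations.

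The co-rotating circular photon orbit lies at $r=\rho M$, where $1\leq\rho\leq3$ is fixed by \cite{BPT}
\begin{equation}\label{eq:rho}
\hat a=\frac{\sqrt\rho\,(3-\rho)}{2},\qquad \kappa=\frac{(\rho-1)\sqrt{4-\rho}}{2}.
\end{equation}
At that radius $\sqrt\Delta=M\sqrt\rho\,(\rho-1)/2$, and the two tangential light rays in the equatorial plane have angular velocities
\begin{equation}\label{eq:Om}
M\Omega_+=\frac{2}{\sqrt\rho\,(\rho+3)},\quad
M\Omega_-=\frac{2(2-\rho)}{\sqrt\rho\,(\rho^2-3\rho+6)}.
\end{equation}
We call the region $r_+\leq r\leq\rho M$, at all latitudes, the \textit{shell}.

By a \textit{process} we mean a test stress-energy tensor $T^{\mu\nu}$ on a background with $0\leq\hat a<1$ that is conserved in a neighborhood of the shell and vanishes there at early and late advanced times. Its components in ingoing Kerr coordinates need only be finite measures, so point particles, thin disks, and shocks are allowed. We assume nothing about the region farther out, which may contain mirrors, fields, or stored particles. The results also hold for steady flows, with $\delta M$ and $\delta L$ read as rates.

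We call the matter \textit{kinetic} if $T^{\mu\nu}$ is a superposition, with positive weights, of tensors $p^\mu p^\nu$ with $p^\mu$ future-directed and causal. Any network of geodesic particles that conserves four-momentum in its collisions and decays is kinetic. So are a Boltzmann gas and a gas of photons. Matter with rest-frame energy density $\epsilon$ and principal pressures $P_i$ is kinetic whenever
\begin{equation}\label{eq:kinetic}
P_i\geq0,\qquad P_1+P_2+P_3\leq\epsilon .
\end{equation}
Indeed, in its eigenframe $(u,n_i)$ it is the sum of dust of density $\epsilon-\sum_iP_i$ and six light beams $u\pm n_i$ of weights $P_i/2$.

\section{The irreducible mass increase in a single process}

Our main result is that \textit{every process with kinetic matter satisfies}
\begin{equation}\label{eq:main}
\delta M\geq\Omega_+\,\delta L\quad\text{and}\quad\delta M\geq\Omega_-\,\delta L .
\end{equation}
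Individual captured particles may violate Eq.~(\ref{eq:main}). The statement concerns the totals.

To prove it we set $M=1$ and introduce four linear functions of the momentum,
\begin{equation}
\ell=p_\phi-aE,\quad e=\frac{Er^2-a\ell}{\sqrt\Delta},\quad V=\Sigma p^r=\sqrt\Delta\,v .
\end{equation}
Future-directed causal momenta have $e>0$. The radial geodesic equation \cite{Carter} reads
\begin{equation}\label{eq:N}
N\equiv e^2-v^2-\ell^2=\mu^2r^2+\mathcal C,
\end{equation}
where $\mathcal C=p_\theta^2+\cos^2\theta\,[a^2(\mu^2-E^2)+p_\phi^2/\sin^2\theta]$ is the Carter constant. Let $\lambda$ be the parameter with $dx^\mu/d\lambda=\Sigma p^\mu$, and let a dot denote $\sqrt\Delta\,d/d\lambda$. Differentiating $e$ and Eq.~(\ref{eq:N}) gives
\begin{equation}\label{eq:geo}
\dot r=\Delta v,\qquad \dot e=-vF,\qquad \dot v=-eF-\mu^2r\Delta,
\end{equation}
where
\begin{equation}
F=\alpha e-\beta\ell,\quad \alpha=r-1-\frac{2\Delta}{r},\quad\beta=\frac{2a\sqrt\Delta}{r}.
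\end{equation}
These coefficients obey $r(\alpha^2-\beta^2)=r(3-r)^2-4a^2$. The right side decreases on $[1,3]$ and vanishes at $r=\rho$. Moreover, $r\alpha=r(3-r)-2a^2$ is positive at $r_+$ and negative for $r>3$. Hence
\begin{equation}\label{eq:ab}
\alpha>\beta\ \ (r_+\leq r<\rho),\qquad\alpha<\beta\ \ (r>\rho).
\end{equation}
The weight $\chi=\sqrt\Delta/r^2$ satisfies $d\chi/dr=\alpha\chi/\Delta$. At fixed $E$ and $\ell$ we therefore have
\begin{equation}\label{eq:barrier}
\frac{d}{dr}\left[\chi\,(e-|\ell|)\right]=-\frac{\chi}{\Delta}\,(\alpha|\ell|-\beta\ell).
\end{equation}

We compare all particles with two reference photons in the equatorial plane, denoted by bars. They have $\bar\ell=\pm1$ and, respectively,
\begin{equation}
\bar E_+=\rho^{-3/2},\qquad\bar E_-=(\rho-2)\,\rho^{-3/2}.
\end{equation}
These values give $\bar e=1$ at $r=\rho$. By Eqs.~(\ref{eq:ab}) and (\ref{eq:barrier}), $\chi(\bar e-1)$ increases inward. Thus $\bar e>1$ inside the shell and $\bar e\to\infty$ at the horizon. We take the ingoing branch, $\bar v=-\sqrt{\bar e^2-1}$, and define at every latitude
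\begin{equation}\label{eq:Q}
Q_\pm=\chi I,\qquad I=e\bar e-v\bar v-\ell\bar\ell .
\end{equation}
The quantity of Ref.~\cite{Chen} has this same form, with a reference photon of zero energy that turns at $r=2$. It coincides with $Q_-$ when $\hat a=1/\sqrt2$. Related vector-field methods are used for Vlasov matter \cite{ABJ}. Placing the turning point on the photon orbit is what makes the bound valid and optimal at all spins.

We now show that $Q_\pm$ never increases along a causal geodesic inside the shell. Define
\begin{equation}
\tau=v/\bar v,\qquad X=e-\tau\bar e,\qquad Y=\ell-\tau\bar\ell .
\end{equation}
The barred quantities depend only on $r$, so along the geodesic $\dot{\bar e}=-v\bar F$ and $\dot{\bar v}=-\tau\bar e\bar F$. Equation~(\ref{eq:geo}) then gives
\begin{equation}
\dot I=\bar v\left[(e-\tau\bar e)(F-\tau\bar F)+\mu^2r\Delta\right].
\end{equation}
Since $\dot\chi=\alpha v\chi$, we obtain $\dot Q_\pm=\chi\bar v\,(G+\mu^2r\Delta)$, with
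\begin{subequations}
\begin{align}
G&=\alpha X^2-\beta XY+\alpha\tau I\label{eq:G1}\\
&=\tfrac12\alpha\,(X^2+Y^2+N)-\beta XY.\label{eq:G2}
\end{align}
\end{subequations}
The second line uses $N=X^2-Y^2+2\tau I$. If $N\geq0$, then $G\geq0$ because $\alpha>\beta\geq0$. The case $N<0$ occurs only off the equator, and SM~A shows that $G\geq0$ there too. As $\bar v<0$, we conclude that $\dot Q_\pm\leq0$.

It remains to sum over the matter. For a quadratic form $q=q_{\mu\nu}p^\mu p^\nu$, let $\langle q\rangle\,dr$ be the spacetime integral of $q_{\mu\nu}T^{\mu\nu}/\Sigma$ between $r$ and $r+dr$. For any smooth, stationary $Q$ that is linear in the momentum, conservation of $T^{\mu\nu}$ gives (SM~B)
\begin{equation}\label{eq:transport}
\frac{d}{dr}\langle VQ\rangle=\left\langle\frac{dQ}{d\lambda}\right\rangle .
\end{equation}
Here $\langle VQ\rangle$ is the net outward flux of $Q$. In particular, $\langle VE\rangle=-\delta M$ and $\langle Vp_\phi\rangle=-\delta L$ throughout the shell.

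For kinetic matter the right side of Eq.~(\ref{eq:transport}) is nonpositive when $Q=Q_\pm$. The flux $\langle VQ_\pm\rangle$ tends to zero at the horizon (SM~B), so it is nonpositive throughout the shell. As $r\to\rho$ we have $\bar e\to1$ and $\bar v\to0$, so
\begin{equation}\label{eq:edge}
Q_\pm\to\chi\,(e\mp\ell)=C_\pm\,(E-\Omega_\pm p_\phi),
\end{equation}
where $C_+=(\rho+3)/(2\rho)$ and $C_-=(\rho^2-3\rho+6)/(2\rho)$ are positive. Thus $\langle VQ_\pm\rangle\to-C_\pm(\delta M-\Omega_\pm\delta L)$, which proves Eq.~(\ref{eq:main}).

The result cannot be improved. Every pair $(\delta M,\delta L)$ that satisfies both inequalities strictly is delivered by one particle that arrives from infinity and decays into two photons, one of which escapes (SM~C).

For example, suppose energy is extracted, $\delta M<0$. Equation~(\ref{eq:main}) requires $\delta L<0$ and $\Omega_->0$, which recovers the threshold $\hat a>1/\sqrt2$ of Refs.~\cite{ZP,Chen}. It also requires $|\delta L|\geq|\delta M|/\Omega_-$. Using Eqs.~(\ref{eq:first})--(\ref{eq:Om}) and $M\Omega_H=(1-\kappa)/(2\hat a)$, we find the optimal bound
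\begin{equation}\label{eq:cost}
\frac{\delta M_{\rm irr}}{|\delta M|}\geq\frac{M_{\rm irr}}{M}\,\frac{h(\rho)-(\rho^2-3\rho+6)}{2(3-\rho)(2-\rho)},
\end{equation}
where $h=2(6-\rho)/\sqrt{4-\rho}$. On $1<\rho<2$ we have $|h'|<1$ and $\rho^2-3\rho+6\leq4$, while $h(1)-4>1$. The numerator is therefore at least $[h(1)-4](2-\rho)$, and the denominator is at most $4(2-\rho)$. Since $M_{\rm irr}\geq M/\sqrt2$,
\begin{equation}\label{eq:floor}
\frac{\delta M_{\rm irr}}{|\delta M|}\geq\frac{5-2\sqrt3}{2\sqrt6}\approx0.3135
\end{equation}
at every spin. The bound (\ref{eq:cost}) tends to this value as $\hat a\to1$.

\section{The repetitive process}

We now let the BH undergo a sequence of kinetic processes and update $M$ and $L$ after each. The processes may all differ, and some may add energy or spin. As in the derivation of the mass-energy formula \cite{Christodoulou}, we take the limit of small steps. The history is then a rectifiable curve along which $dM\geq\Omega_\pm dL$ whenever $\hat a<1$.

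Both inequalities have elementary integrating factors. Define
\begin{equation}\label{eq:masses}
\mathcal M_+=M\sqrt\rho,\qquad\mathcal M_-=M\sqrt\rho\,(6-\rho).
\end{equation}
Equation~(\ref{eq:rho}) and $\hat a=L/M^2$ give
\begin{equation}
d\rho=-\frac{4\sqrt\rho}{3(\rho-1)}\left(\frac{dL}{M^2}-2\hat a\,\frac{dM}{M}\right),
\end{equation}
and therefore
\begin{subequations}\label{eqs:dM}
\begin{align}
d\mathcal M_+&=\frac{\sqrt\rho\,(\rho+3)}{3(\rho-1)}\,(dM-\Omega_+dL),\\
d\mathcal M_-&=\frac{\sqrt\rho\,(\rho^2-3\rho+6)}{\rho-1}\,(dM-\Omega_-dL).
\end{align}
\end{subequations}
Thus, \textit{neither $\mathcal M_+$ nor $\mathcal M_-$ can decrease}. This remains true if the history starts at or visits $\hat a=1$. At such instants $\mathcal M_\pm$ are fixed multiples of $M_{\rm irr}$, so the area theorem forbids a decrease between the first and the last of them. Before and after, Eqs.~(\ref{eqs:dM}) apply. The curves of constant $\mathcal M_+$ are the photon-orbit analog of Bardeen's spin-up law \cite{Bardeen}.

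There is no further restriction. The pair $(\mathcal M_+,\mathcal M_-)$ labels the subextreme Kerr states, which fill the convex sector $3\leq\mathcal M_-/\mathcal M_+<5$. If both masses are larger in the final state than in the initial one, the segment joining the states stays in the sector. Its tangent satisfies Eq.~(\ref{eq:main}) strictly, so a sequence of the decays of SM~C follows it as closely as desired. We treat an extreme initial state as the limit $\hat a_0\to1$.

Starting from $(M_0,\rho_0)$, the infimum of the final mass at a given final spin is therefore
\begin{equation}\label{eq:reach}
\frac{M_f}{M_0}=\sqrt{\frac{\rho_0}{\rho_f}}\ \max\left\{1,\frac{6-\rho_0}{6-\rho_f}\right\}.
\end{equation}
The function $\sqrt\rho\,(6-\rho)$ rises to $4\sqrt2$ at $\rho=2$ and then falls. For $\hat a_0\geq1/\sqrt2$, the optimal net yield is thus
\begin{equation}\label{eq:yield}
E_{\rm extracted}^{\max}=M_0\left[1-\frac{\sqrt{\rho_0}\,(6-\rho_0)}{4\sqrt2}\right],
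\end{equation}
approached at the final spin $\hat a_f=1/\sqrt2$. For smaller initial spins it is zero.

\begin{table}
\caption{\label{tab:yield}Limits for kinetic matter at selected initial spins. The columns give the photon orbit radius, the extractable energy $M_0-M_{{\rm irr},0}$, the optimal yield of Eq.~(\ref{eq:yield}), and the least cost of Eq.~(\ref{eq:cost}) at that spin.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\hat a_0$ & $\rho_0$ & $\displaystyle\frac{E_{\rm extractable}}{M_0}$ & $\displaystyle\frac{E^{\max}_{\rm extracted}}{M_0}$ & $\displaystyle\frac{\delta M_{\rm irr}}{|\delta M|}$\\[6pt]
\hline
$\to1$ & $1$ & $0.2929$ & $0.1161$ & $0.314$\\
$0.998$ & $1.074$ & $0.2709$ & $0.0976$ & $0.374$\\
$0.99$ & $1.168$ & $0.2447$ & $0.0769$ & $0.466$\\
$0.9$ & $1.558$ & $0.1527$ & $0.0199$ & $1.28$\\
$0.8$ & $1.811$ & $0.1056$ & $0.0035$ & $3.62$\\
$1/\sqrt2$ & $2$ & $0.0761$ & $0$ & $\infty$
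\end{tabular}
\end{ruledtabular}
\end{table}

For an initially extreme BH, the optimum divides the extractable energy $0.2929M_0$ into three parts: $0.1161M_0$ is extracted, $0.1095M_0$ becomes irreducible mass, and $0.0673M_0$ stays as rotational energy. The yield is ten times that of the better sequence tabulated in R25.

R25 found that their sequences cannot end in a Schwarzschild BH. Equation~(\ref{eq:reach}) with $\rho_f=3$ gives the price of reaching that state. The last steps must return energy to the BH, and the final mass is at least $5M_0/(3\sqrt3)\approx0.9623M_0$. A net gain approaching $3.77\%$ survives.

\section{The role of tension}

Equation~(\ref{eq:kinetic}) excludes both stiff matter and matter under tension. Only the second exclusion is needed for irreversibility.

\textit{If a process obeys the dominant energy condition and has no radial tension, $T^{rr}\geq0$, then}
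\begin{equation}\label{eq:dec}
\delta S\geq\frac{\pi}{2}\,|\delta L-a\,\delta M| .
\end{equation}
This covers, for instance, every perfect fluid with $0\leq P\leq\epsilon$. The proof, in SM~D, expresses a balance of forces. Matter that carries angular momentum through the shell has weight. Unless it hangs from above, its weight must be passed inward as momentum flux, and that flux at the horizon is proportional to $\delta S$. We do not claim that the constant $\pi/2$ is optimal. It is independent of the spin, and it implies that any extraction by such matter costs $\delta M_{\rm irr}>|\delta M|/46$.

Conversely, \textit{for every $w>0$ and all rates with $\delta M>\Omega_H\delta L$, there is a steady flow with these rates, made of photon streams and a thin disk with $|P_i|\leq w\epsilon$.} We construct it in SM~E. For $w<1/3$ the disk obeys the dominant energy condition and the second condition in Eq.~(\ref{eq:kinetic}), so only the sign of the pressures is at stake. No inequality stronger than the area theorem can hold once any tension is allowed.

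The disk is a conserved stress-energy tensor, for which we propose no constitutive law, and its mass per unit of extracted power diverges as $w\to0$. It hangs toward the horizon in the manner of the ropes studied by Brown \cite{Brown}. A central role for tension in rotational energy extraction was suggested in Ref.~\cite{Kinoshita}, on the basis of rotating string solutions.

\section{Conclusions}

We have determined the least irreversibility of energy extraction from a Kerr BH by kinetic test matter, with the BH parameters updated along the way.
\begin{enumerate}
\item The net capture obeys the optimal inequalities (\ref{eq:main}) at every subextreme spin. Each unit of energy extracted adds at least $0.3135$ units to the irreducible mass.
\item The two masses in Eq.~(\ref{eq:masses}) never decrease, and they determine the states that can be reached. An extreme BH yields at most $11.6\%$ of its mass. Suitably placed decays approach this limit, so collisions and gas flows cannot improve on them in total yield.
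\item Under the dominant energy condition, nearly reversible extraction requires radial tension, and an arbitrarily small ratio of tension to density suffices.
\end{enumerate}

The irreversibility found in R25 is therefore a property of all such matter without tension, although its size depends strongly on the protocol. The values $\delta M_{\rm irr}/|\delta M|\sim1$--$10\%$ that R25 quote for an electrodynamical process \cite{RuedaRuffini} lie below the floor (\ref{eq:floor}), so no arrangement of neutral particles can match them. Electromagnetic fields evade our bounds because they are under tension along the field lines. The optimal form of Eq.~(\ref{eq:dec}) for stiff matter, and the effect of the self-gravity of the matter, remain open.

\clearpage

\section{Supplementary Material}

We supply here the steps deferred in the main text. We use $M=1$ and $0\leq a<1$ throughout.

\subsection{A. Geodesics with $N<0$}

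We must show that $G\geq0$ inside the shell when $N<0$. In this case $\mathcal C<0$, which requires $|p_\phi|<a|E|$. Since $e>0$, also $E>0$. Hence
\begin{equation}
\ell=-j,\qquad0<j<2aE .
\end{equation}
The combination
\begin{equation}
\mathcal C+\ell^2=p_\theta^2+\left(\frac{p_\phi}{\sin\theta}-aE\sin\theta\right)^2+a^2\mu^2\cos^2\theta
\end{equation}
is nonnegative, so Eq.~(\ref{eq:N}) gives
\begin{equation}\label{eq:range}
N\geq-j^2,\qquad e^2-j^2<v^2\leq e^2 .
\end{equation}
Points on the axis are covered by continuity.

We first establish that, for $r\geq r_+$,
\begin{equation}\label{eq:aux}
\frac{2a^2}{r^2}+4a\bar E_-\leq1,\qquad4a\bar E_-=\frac{2(3-\rho)(\rho-2)}{\rho}.
\end{equation}
For $\rho\leq3/2$, the first term is at most $2$ and the second at most $-1$. For $3/2\leq\rho\leq2$, we have $a^2\leq27/32<8/9$ and $r_+>4/3$, so the first term is below $1$ and the second is nonpositive. For $\rho\geq2$, we have $a^2\leq1/2$ and $r_+^2>2$, so the first term is below $1/2$ and the second is at most $1/4$.

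Let $\bar e_-=(\bar E_-r^2+a)/\sqrt\Delta$ refer to the photon with $\bar\ell=-1$. Then $E>j/(2a)$ and Eq.~(\ref{eq:aux}) give
\begin{align}
\sqrt\Delta\,(e-2j\bar e_-)&=Er^2-aj-2j\bar E_-r^2\nonumber\\
&\geq\frac{jr^2}{2a}\left(1-\frac{2a^2}{r^2}-4a\bar E_-\right)\geq0 .
\end{align}
Consequently,
\begin{equation}\label{eq:key}
e\geq2j\bar e_-\geq2j .
\end{equation}

Consider $\bar\ell=-1$, for which $Y=\tau-j$. If $\tau\leq0$, then $X>0$ and $Y\leq-j$. Thus $XY<0$ and $Y^2+N\geq0$, and Eq.~(\ref{eq:G2}) gives $G\geq0$. If $\tau>0$, Eqs.~(\ref{eq:range}) and (\ref{eq:key}) give
\begin{equation}
\tau^2>\frac{e^2-j^2}{\bar e^2-1}\geq\frac{e^2}{\bar e^2}\geq4j^2,
\end{equation}
so $X<0<Y$. In addition, $\bar e-|\bar v|\geq1/(2\bar e)$ implies
\begin{equation}
I\geq e\,(\bar e-|\bar v|)-j\geq\frac{e}{2\bar e}-j\geq0 .
\end{equation}
All three terms of Eq.~(\ref{eq:G1}) are then nonnegative.

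Consider now $\bar\ell=+1$, for which $Y=-j-\tau$. We have $|\tau|(\bar e-1)\leq|v|\leq e$, and hence
\begin{equation}
X-Y=e+j-\tau(\bar e-1)\geq j .
\end{equation}
Also $X^2+Y^2\geq j^2$, because $|Y|\geq j$ when $\tau\geq0$ and $X\geq e\geq j$ when $\tau<0$. Equation~(\ref{eq:G2}) becomes
\begin{align}
2G&=(\alpha-\beta)(X^2+Y^2)+\beta(X-Y)^2+\alpha N\nonumber\\
&\geq(\alpha-\beta)j^2+\beta j^2-\alpha j^2=0 .
\end{align}

\subsection{B. Fluxes and their boundary values}

Let $Q=\xi_\mu p^\mu$, with $\xi$ a smooth stationary vector field. Along a geodesic, $dQ/d\lambda=\Sigma\,p^\mu p^\nu\nabla_\mu\xi_\nu$. For any smooth $f(r)$ of compact support, conservation gives
\begin{align}
0&=\int T^{\mu\nu}\nabla_\mu(f\xi_\nu)\sqrt{-g}\,d^4x\nonumber\\
&=\int\left[f'\langle VQ\rangle+f\langle dQ/d\lambda\rangle\right]dr,
\end{align}
which is Eq.~(\ref{eq:transport}) in the sense of distributions. For a steady flow we integrate over a unit interval of advanced time, whose two end contributions cancel. The right side of Eq.~(\ref{eq:transport}) is a locally finite measure wherever $\xi$ is smooth. There, $\langle VQ\rangle$ has locally bounded variation and, in particular, is locally bounded.

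Write $U=\sqrt\Delta\,e=(r^2+a^2)E-ap_\phi$. The covariant radial momentum in ingoing Kerr coordinates is $\tilde p_r=(V+U)/\Delta$. The forms $E$, $p_\phi$, $\tilde p_r$, and $V$ are smooth on a neighborhood of the closed shell, so their fluxes are bounded on it. This justifies taking the limit (\ref{eq:edge}) inside the flux.

Using $\bar e^2-\bar v^2=1$, we can write Eq.~(\ref{eq:Q}) as
\begin{equation}
r^2Q_\pm=\frac{U}{\bar e-\bar v}-\Delta\,\bar v\,\tilde p_r\mp\sqrt\Delta\,\ell .
\end{equation}
Near the horizon $\bar e$ and $-\bar v$ grow as $\Delta^{-1/2}$. All three coefficients are thus $O(\sqrt\Delta)$, and $\langle VQ_\pm\rangle\to0$.

In the same way, $\langle V^2\rangle=\Delta\langle V\tilde p_r\rangle-\langle VU\rangle$ has the horizon limit
\begin{equation}\label{eq:UH}
U_H\equiv(r_+^2+a^2)\,\delta M-a\,\delta L=\frac{\kappa}{8\pi}\,\delta S,
\end{equation}
where the last equality is Eq.~(\ref{eq:first}).

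\subsection{C. Decays that approach the bounds}

Let $(E,p_\phi)$ satisfy $E>\Omega_\pm p_\phi$. By Eq.~(\ref{eq:edge}), $e>|\ell|$ at $r=\rho$. Equations~(\ref{eq:ab}) and (\ref{eq:barrier}) extend this inequality down to the horizon, and continuity extends it up to some $r_d>\rho$. Hence an ingoing equatorial photon $p_1$ with these constants falls from $r_d$ into the BH.

Let $p_2$ be a co-rotating equatorial photon that is tangential at $r_d$, so $e=\ell>0$ there. Equations~(\ref{eq:ab}) and (\ref{eq:barrier}) show that its radial potential $V^2$ has a simple zero at $r_d$ and is positive for $r>r_d$. This photon escapes.

For $s>0$, the momentum $p_0=p_2+sp_1$ at $r_d$ is timelike and ingoing. Its function $V^2/r^4$ is a polynomial in $1/r$. As $s\to0$, it converges with its derivative to that of $p_2$ on $0\leq1/r\leq1/r_d$. For small $s$ it therefore increases with $r$ on a fixed neighborhood of $r_d$ and is positive beyond, including at infinity. It is also positive at $r_d$, where $p_0^r=sp_1^r\neq0$. Thus particle ``0'' arrives from infinity.

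Its decay into $sp_1$ and $p_2$ delivers $s(E,p_\phi)$ to the BH. Rescaling all three momenta gives any positive multiple of $(E,p_\phi)$. The incident particle is ultrarelativistic for small $s$, and most of its energy returns to infinity with $p_2$.

\subsection{D. Matter without radial tension}

We use the orthonormal frame displayed in Eq.~(\ref{eq:metric}). In it, $e=\sqrt\Sigma\,p^{(0)}$, $v=\sqrt\Sigma\,p^{(r)}$, and
\begin{equation}
\frac{\ell}{\sqrt\Sigma}=\frac{r^2\sin\theta}{\Sigma}\,p^{(\phi)}-\frac{a\sqrt\Delta\cos^2\theta}{\Sigma}\,p^{(0)} .
\end{equation}
The absolute values of these two coefficients sum to at most $1$, because $1-\sin\theta\geq\frac12\cos^2\theta$ and $a\sqrt\Delta\leq ar\leq\frac12r^2+a^2$. The dominant energy condition bounds the absolute value of every orthonormal component of $T^{\mu\nu}$ by $T^{(0)(0)}$ \cite{HE}. In particular, $T^\mu{}_\mu\leq T^{(0)(0)}+T^{(r)(r)}$. With $\mu^2$ standing for the form $-g_{\mu\nu}p^\mu p^\nu$, we obtain
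\begin{subequations}\label{eqs:dec}
\begin{gather}
\langle v^2\rangle,\ |\langle e\ell\rangle|,\ |\langle v\ell\rangle|\leq\langle e^2\rangle,\\
-r^2\langle\mu^2\rangle\leq\langle e^2\rangle+\langle v^2\rangle .
\end{gather}
\end{subequations}

Equation~(\ref{eq:geo}) gives
\begin{equation}\label{eq:dV}
\frac{dV}{d\lambda}=(r-1)v^2-\alpha e^2+\beta e\ell-\mu^2r\Delta .
\end{equation}
This is an identity between quadratic forms, so Eq.~(\ref{eq:transport}) with $Q=V$ applies to any conserved tensor. Together with Eqs.~(\ref{eqs:dec}), it yields
\begin{equation}\label{eq:force}
r\sqrt\Delta\,\frac{d}{dr}\frac{\sqrt\Delta\,\langle v^2\rangle}{r}\leq-\left(\alpha-\beta-\frac\Delta r\right)\langle e^2\rangle .
\end{equation}

We change variable to $z=\sqrt\Delta/\kappa$ and restrict to $0<z\leq1/2$. There $r\leq1+\sqrt5\,\kappa/2<1.06\,r_+$. This range lies in the shell, since Eq.~(\ref{eq:rho}) gives $\rho-1\geq2\kappa/\sqrt3$. From $3\kappa z+2a\leq2r$ and $\kappa\leq r-1$,
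\begin{align}
\alpha-\beta-\frac\Delta r&=r-1-\frac{\kappa z\,(3\kappa z+2a)}{r}\nonumber\\
&\geq(r-1)(1-2z).
\end{align}
Set $y=\Delta\langle v^2\rangle/r$ and $W=\Delta\langle e^2\rangle/r$. As $dz/dr=(r-1)/(\kappa\sqrt\Delta)$, Eq.~(\ref{eq:force}) becomes
\begin{equation}\label{eq:yz}
\frac{d}{dz}\frac yz\leq-\frac{1-2z}{z^2}\,W .
\end{equation}
This is an inequality between measures, and $y$ has bounded variation, so it can be integrated in the usual way. We use it twice.

First, $W\geq y$ gives $dy/dz\leq2y$. With Eq.~(\ref{eq:UH}), this implies $y\leq(U_H/r_+)\exp(2z)$.

Second, let $J=|\delta L-a\,\delta M|=\sqrt\Delta\,|\langle v\ell\rangle|$. Then $W\geq\kappa zJ/r$. We integrate Eq.~(\ref{eq:yz}) from $z=1/12$ to $1/2$ and use $y\geq0$ at the upper end. This is the only place where the absence of tension is needed. The result is
\begin{equation}
\frac{12\exp(1/6)}{r_+}\,U_H\geq\frac{\kappa J}{1.06\,r_+}\left(\ln6-\frac56\right).
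\end{equation}
Hence $U_H\geq0.063\,\kappa J\geq\kappa J/16$. By Eq.~(\ref{eq:UH}), this is Eq.~(\ref{eq:dec}).

If $\delta M<0$, then $0\leq U_H\leq-r_+^2|\delta M|+aJ$. It follows that
\begin{equation}
\delta M_{\rm irr}\geq\frac{J}{64M_{\rm irr}}\geq\frac{r_+^2\,|\delta M|}{64\,aM_{\rm irr}}\geq\frac{\sqrt2}{64}\,|\delta M|>\frac{|\delta M|}{46}.
\end{equation}

\subsection{E. A nearly reversible disk with weak tension}

Fix rates with $\delta M>\Omega_H\delta L$. We seek a tensor $\sqrt{-g}\,T^{\mu\nu}=\mathcal T^{\mu\nu}(r)\,\delta(\theta-\pi/2)$ with no $\theta$ components. It is conserved and has these rates if
\begin{subequations}
\begin{gather}
2\pi\,\mathcal T^r{}_t=\delta M,\qquad2\pi\,\mathcal T^r{}_\phi=-\delta L,\label{eq:rates}\\
\frac{d}{dr}\mathcal T^r{}_r=\frac12\,\mathcal T^{\mu\nu}\partial_rg_{\mu\nu}.\label{eq:radial}
\end{gather}
\end{subequations}
A steady stream of geodesic photons solves Eq.~(\ref{eq:radial}) with constant fluxes.

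Photons with $(E,p_\phi)$ a positive multiple of $(\delta M,\delta L)$ have $U>0$ at the horizon. Hence $e>|\ell|$ on some interval $r_+<r\leq r_1<\rho$. We fill that interval with an ingoing stream of such photons.

Choose $r_m>\rho$ and put $r_2=2r_m-r_1$. For $r\geq r_2$ we use two photon streams with $p_\phi/E=\pm1$. Their radial potentials, $E^2[r^4+(a^2-1)r^2+2(1\mp a)^2r]$, are positive, so both extend to infinity. By choosing the intensity of each and making it ingoing or outgoing, we satisfy Eq.~(\ref{eq:rates}).

The disk occupies $r_1\leq r\leq r_2$, where we set
\begin{equation}
\mathcal T^{\mu\nu}=\sigma\,u^\mu u^\nu+\mathcal S^{\mu\nu}.
\end{equation}
Here $u^\mu$ is a circular four-velocity, and $\mathcal S^{tt}=\mathcal S^{t\phi}=\mathcal S^{\phi\phi}=0$. The components $\mathcal S^r{}_t$ and $\mathcal S^r{}_\phi$ are fixed by Eq.~(\ref{eq:rates}), and $\mathcal S^r{}_r=\sqrt{g_{rr}}\,\psi(r)$. Equation~(\ref{eq:radial}) reduces to
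\begin{equation}\label{eq:psi}
\frac{d\psi}{dr}=-\sigma\mathcal A,\qquad\mathcal A=-\frac{u^\mu u^\nu\partial_rg_{\mu\nu}}{2\sqrt{g_{rr}}},
\end{equation}
where $\psi$ must be continuous and take the values $\psi_1$ and $\psi_2$ set by the streams at the two edges.

The function $\mathcal A$ is the outward proper acceleration of $u^\mu$. Its sign is opposite to that of Eq.~(\ref{eq:dV}) evaluated on $p^\mu=u^\mu$. On $[r_1,r_m]$ we choose $\ell=0$. Equation~(\ref{eq:dV}) then equals $-r(r-a^2)$, so $\mathcal A>0$. On $[r_m,r_2]$ we have $\beta>\alpha$, so a constant $\ell/e$ close enough to $1$ gives $\mathcal A<0$. The outer part of the disk is thus a centrifugal counterweight for the inner part.

For large $k$, take
\begin{equation}
\psi=\begin{cases}\psi_1+1-\exp[k(r-r_1)], & r\leq r_m,\\ \psi_2+B\,\{1-\exp[k(r_2-r)]\}, & r\geq r_m.\end{cases}
\end{equation}
Continuity at $r_m$ fixes $B$, and $B\to1$ as $k\to\infty$. Equation~(\ref{eq:psi}) now defines $\sigma$. On each half, $\sigma$ is at least a positive constant times $k$ times the exponential, while every component of $\mathcal S^{\mu\nu}$ is at most a constant times the same exponential. These constants do not depend on $k$. Therefore
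\begin{equation}
\mathcal T^{\mu\nu}=\sigma\left[u^\mu u^\nu+O(1/k)\right]
\end{equation}
uniformly on the disk. The timelike eigenvector of $u^\mu u_\nu$ has a simple eigenvalue, so it persists under this perturbation. The disk thus has a rest frame with $\epsilon>0$ and $|P_i|/\epsilon=O(1/k)$, which is below $w$ for large enough $k$.

\end{document}
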